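\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tb}{\tau_{\mathrm{bulk}}}

\title{The Largest Purcell Enhancement of a Drifting Quantum Dot,\\
and Coupled Cavities that Reach It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The emission line of a quantum dot moves with temperature, excitation power and local charge, so a practical single photon source must keep its Purcell enhancement over a window of detunings. We determine how large this enhancement can be for a window of width $W$ and a vacuum coupling $g$. Apart from background decay, the window-averaged lifetime is at least $W/(2\pi g^2)$. The bound holds at any coupling strength and temperature, for any phonon bath, and for static or modulated structures. Explicit cavity chains approach it for wide windows, exceeding the best single cavity by a factor that tends to $\pi$. Two cavities give a factor of two, and no passive pair of modes gives more in weak coupling. For the parameters of a reported telecom InAs/InP dot in an L3 cavity, with ideal positioning and with cavity loss and pure dephasing included, the calculated Purcell factor of a two-cavity device exceeds 52 throughout a 1.2~meV window. One cavity cannot maintain more than 32. All results are analytical.
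\end{abstract}

\section*{Introduction}

Fibre-based quantum communication needs single photon sources that are fast, bright and stable in the telecom bands. Semiconductor quantum dots (QDs) in optical cavities are leading candidates, because the Purcell effect shortens their lifetime and so permits higher clock rates.

Phillips et al.~\cite{Phillips} coupled an InAs/InP QD at 1523~nm to an L3 photonic crystal cavity. They measured a lifetime of 343~ps and a Purcell factor of 5, with unchanged photon purity up to 25~K. A biexciton decay time of 67~ps has since been measured in the C-band~\cite{Behrends}, and 23~ps has been reached at shorter wavelengths~\cite{Liu}. Such values require the QD to stay on the cavity line. In Ref.~\cite{Phillips}, temperature, laser power and an uncontrolled drift together moved the transition by 1.2~meV, and the lifetime returned towards its bulk value.

This behaviour follows from the single-mode Purcell formula
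\begin{equation}
F=\frac{\tb}{\tau}=\frac{3Q\epsilon^2}{4\pi^2V}\,\frac{1}{1+(2Q\Delta/\omega)^2}.
\label{eq:purcell}
\end{equation}
Here $\omega$ is the cavity frequency, $Q$ its quality factor, $V$ its mode volume in units of $(\lambda/n)^3$, $\epsilon$ the overlap of the dipole with the field and $\Delta$ the detuning. If $\Delta$ may lie anywhere in a window of width $W$, the best choice is $Q=\omega/W$. It guarantees only $F=3\epsilon^2\omega/(8\pi^2VW)$.

Two groups of results bear on whether other structures can do better. Sum rules and power--bandwidth limits constrain the local density of states~\cite{Barnett,Shim,Chao}, in the tradition of Bode and Fano~\cite{Bode}. They become statements about lifetimes only for static structures and through Fermi's golden rule. Both restrictions matter: time modulation can evade the Bode--Fano limit~\cite{Shlivinski}, and phonons break the proportionality between a QD's decay rate and the local density of states at its frequency~\cite{Roy}. Speed limits that go beyond the golden rule~\cite{Gislason,Bozhevolnyi} give a shortest time of order $1/g$ and do not account for the cost of an uncertain detuning. On the design side, coupled cavities have been used to produce non-Lorentzian spectra~\cite{Carminati} and proposed as a way to improve indistinguishability~\cite{Choi}.

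Here we prove a limit on the true lifetime over a window that needs neither the golden rule nor a static structure. We show that its coefficient is sharp for every phonon bath of finite variance. We also give a two-cavity design with a non-perturbative guarantee that includes loss and dephasing, and prove that its gain is optimal for two modes. The work is theoretical, and no measurement or simulation is reported.

\section*{Results}

We set $\hbar=1$ and write $w=W/2$. The QD is a two-level system with lowering operator $S$ and excited-state projector $\Pi=S^\dagger S$. It evolves under
\begin{equation}
H(t)=(\Delta-i\gamma/2)\,\Pi+H_0(t)+g\,(S^\dagger a+S a^\dagger).
\label{eq:H}
\end{equation}
The operator $a$ is the normalised combination of photonic modes to which the dipole couples, so $g^2=\sum_k g_k^2$ if there are several. The rate $\gamma\ge0$ describes background decay into all other channels. For a QD in one cavity, comparing $F=4g^2\tb Q/\omega$ with Eq.~\eqref{eq:purcell} gives
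\begin{equation}
g^2=\frac{3\epsilon^2\omega}{16\pi^2V\tb}.
\label{eq:g}
\end{equation}

The term $H_0(t)$ contains everything else: further cavities, waveguides, absorbers, phonons, fluctuating charges, and any modulation of the structure or of the QD frequency. We assume only that it commutes with $\Pi$, conserves photon number (counting escaped and absorbed photons), and does not depend on $\Delta$. At $t=0$ the QD is excited, there are no photons, and the remaining degrees of freedom are in any state independent of $\Delta$.

Let $P(\Delta,t)$ be the excited-state population. The lifetime is $\tau(\Delta)=\int_0^\infty P\,dt$, which is the usual decay time when $P$ is exponential. An overbar denotes the average over $|\Delta|\le w$. The Purcell factor guaranteed over the window is
\[
F_W=\tb\Big/\sup_{|\Delta|\le w}\tau(\Delta).
\]
All proofs are given in the Methods.

\subsection*{Limit on the Purcell factor over a detuning window}

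\begin{theorem}\label{th:limit}
For every system of the form~\eqref{eq:H} with $\gamma=0$, and every $t>0$,
\begin{equation}
\int_{-\infty}^{\infty}\ln\frac{1}{P(\Delta,t)}\,d\Delta\le2\pi g^2t .
\label{eq:sum}
\end{equation}
Hence $\bar P(t)\ge e^{-\Gamma_Wt}$, where $\Gamma_W=2\pi g^2/W$. For every $\gamma\ge0$,
\begin{equation}
\bar\tau\ge\frac{1}{\Gamma_W+2\gamma},
\qquad
F_W\le\frac{3\epsilon^2}{8\pi V}\,\frac{\omega}{W}+2\gamma\tb .
\label{eq:limit}
\end{equation}
\end{theorem}

Equation~\eqref{eq:sum} constrains the whole decay curve, including vacuum Rabi oscillations and non-Markovian effects. Neither frequency sweeps nor phonon-assisted cavity feeding can overcome it. The leading term of Eq.~\eqref{eq:limit} is nevertheless $\pi$ times the single-cavity value. The following devices recover this factor.

\subsection*{Coupled-cavity devices}

Consider $N$ passive modes with a matrix $M$ of complex frequencies and couplings, all of whose eigenmodes decay. The QD couples to mode 1. Define
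\begin{equation}
Z(\Delta)=\langle1|[i(M-\Delta)]^{-1}|1\rangle,
\qquad
\Gamma(\Delta)=2g^2\re Z(\Delta).
\label{eq:Z}
\end{equation}
The function $\Gamma$ is the golden-rule emission rate, and $\int\Gamma\,d\Delta=2\pi g^2$.

\subsubsection*{Two cavities with loss and dephasing}

Place the QD in a cavity with unavoidable loss rate $\kappa_1$. Couple this cavity with strength $J$ to an output cavity with decay rate $\kappa_2$, and tune both to the centre of the window. Let Markovian pure dephasing add $\gamma^*$ to the full linewidth of the QD.

\begin{theorem}\label{th:two}
(a) A single cavity of any frequency and linewidth has, at some detuning in the window, $1/\tau\le\gamma+1/\tau_1$, where
\begin{equation}
\tau_1=\frac{\sqrt{W^2+4g^2}}{2g^2}.
\label{eq:tau1}
\end{equation}
(b) Let $\gamma+\gamma^*<W$. Two cavities with $J=W/2$ and $\kappa_2=W-\gamma-\gamma^*$ have, at every detuning in the window and for every $g$, $1/\tau\ge\gamma+1/\tau_2$, where
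\begin{equation}
\tau_2=\frac{W+\gamma+\gamma^*+\kappa_1}{4g^2}
+\frac1{\kappa_2}+\frac1{\kappa_1+\kappa_2}
+\frac{\kappa_1+\kappa_2}{W^2}+\frac{4g^2}{W^3}.
\label{eq:tau2}
\end{equation}
(c) Every passive two-mode structure has $\Gamma(\Delta)\le4g^2/W$ at one or more of the detunings $\Delta=0,\pm w$.
\end{theorem}

When $W$ is much larger than $g$, $\gamma$, $\gamma^*$ and $\kappa_1$, the ratio $\tau_1/\tau_2$ tends to 2. Part (c) shows that no choice of detunings, losses or dissipative couplings between two modes improves on this in weak coupling.

\subsubsection*{Longer chains and arbitrary phonon baths}

For longer chains we use the equal-ripple response of classical filter theory~\cite{Matthaei}. Define
\begin{equation}
G_N=\max_{\alpha>0}\;2N\sin\!\Big(\frac{\pi}{2N}\Big)\frac{\tanh N\alpha}{\cosh\alpha}.
\label{eq:G}
\end{equation}
Then $G_1=1$ and $G_2=2$. The choices $\alpha=0.53$, $0.39$ and $0.25$ give $G_3>2.41$, $G_5>2.75$ and $G_{10}>2.99$. The choice $\alpha=N^{-1/2}$ shows that $G_N\to\pi$.

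We now allow a general bath, with Hamiltonian $H_b$ when the QD is empty and $H_b+X$ when it is excited. We assume that its purified initial state $\chi$ satisfies $\|Xe^{-i(H_b+X)t}\chi\|\le\sigma$ for all $t$. For a bath in equilibrium with the excited QD, $\sigma^2=\langle X^2\rangle$ is the second moment of the emission line, sidebands included. It is finite at every temperature for the usual linear coupling to acoustic phonons.

\begin{theorem}\label{th:chain}
For each $N$ there is a chain of $N$ cavities, with loss only from the last, such that
\begin{equation}
\Gamma(\Delta)\ge G_N\,\frac{2g^2}{W}\qquad\text{for }|\Delta|\le w .
\label{eq:chain}
\end{equation}
For every bath as above, every $|\Delta|\le w$ and every $t\ge0$, the exact dynamics in this chain satisfy
\begin{equation}
\Big|\sqrt{P(\Delta,t)}-e^{-[\gamma+\Gamma(\Delta)]t/2}\Big|\le\eta,
\qquad
\eta=C_N\Big(\frac{g^2}{W^2}+\frac{\sigma}{W}\Big),
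\label{eq:eta}
\end{equation}
where $C_N$ depends only on $N$. If $\gamma>0$, then also $\big|\sqrt{\tau(\Delta)}-[\gamma+\Gamma(\Delta)]^{-1/2}\big|\le\eta/\sqrt\gamma$.
\end{theorem}

Fix the bath, $N$, $\Gamma_W$ and $\gamma>0$, and let $W\to\infty$. Then $\eta\to0$, so in the limit $1/\tau\ge\gamma+(G_N/\pi)\Gamma_W$ throughout the window. Since $N$ can be large and $\gamma/\Gamma_W$ small, the coefficient $2\pi$ in Theorem~\ref{th:limit} cannot be lowered for any such bath, at any temperature.

\subsubsection*{Windows of any width}

The advantage over one cavity is not confined to wide windows.

\begin{theorem}\label{th:free}
Let $\gamma=0$, with no bath or dephasing. For all $g,W>0$ there is a static photonic continuum with total coupling $g$ for which
\begin{equation}
\bar\tau=\frac1\pi\left[\frac{z_0}{g^2}+\frac{2L}{w}-\frac{z_0}{2w^2}+\frac{g^2L}{2w^3}\right],
\qquad z_0=\sqrt{w^2+g^2},\quad L=\operatorname{arsinh}\frac wg .
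\label{eq:free}
\end{equation}
This is strictly less than $\bar\tau$ for every single cavity. The infimum over all static and modulated structures satisfies
\begin{equation}
\frac{W}{2\pi g^2}\le\inf\bar\tau\le\frac{W}{2\pi g^2}+\frac{3}{\pi g}.
\label{eq:twosided}
\end{equation}
\end{theorem}

\subsection*{Application to an InAs/InP quantum dot in an L3 cavity}

We take $\lambda=1523$~nm, $\tb=1.7$~ns, $V=0.8$ and $W=1.2$~meV from Ref.~\cite{Phillips}, and set $\gamma=0$ as in Eq.~\eqref{eq:purcell}. Equation~\eqref{eq:g} gives $g=86.5\,\epsilon~\mu$eV. For the first cavity we use $Q=5700$, measured there for the high-$Q$ design, so $\kappa_1=143~\mu$eV. As an illustrative dephasing rate we take $\gamma^*=50~\mu$eV, which exceeds the 38~$\mu$eV total linewidth reported for a reference QD. Table~\ref{tab} lists the results for the fitted overlap $\epsilon=0.3$ and for ideal positioning.

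\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
 &\multicolumn{2}{c}{$\epsilon=0.3$}&\multicolumn{2}{c}{$\epsilon=1$}\\
Structure&Lifetime (ps)&$F_W$&Lifetime (ps)&$F_W$\\
\hline
Any single cavity&$\ge586$&$\le2.9$&$\ge53.2$&$\le32$\\
Two cavities, with loss and dephasing&$\le342$&$\ge4.9$&$\le32.4$&$\ge52$\\
Two cavities, $\kappa_1=\gamma^*=0$&$\le295$&$\ge5.7$&$\le28.1$&$\ge60$\\
Any structure&$\ge186$&$\le9.2$&$\ge16.7$&$\le102$\\
\hline
\end{tabular}
\caption{Longest lifetime and guaranteed Purcell factor over a 1.2~meV window, from Eqs.~\eqref{eq:limit}, \eqref{eq:tau1} and~\eqref{eq:tau2}. The continuum of Theorem~\ref{th:free} has window-averaged lifetimes of 189~ps and 18.6~ps for the two overlaps.}
\label{tab}
\end{table}

The two-cavity design needs $J=0.6$~meV and an output cavity with $Q\approx700$. A photon entering the first cavity at detuning $\Delta$ escapes through the second at the rate $\kappa_2J^2/(\Delta^2+\kappa_2^2/4)$, in competition with $\kappa_1$. Its probability of doing so exceeds 80\% across the window. The design also tolerates strong thermal broadening: for $\epsilon=1$ and $\gamma^*=500~\mu$eV, Eq.~\eqref{eq:tau2} gives $\tau<43$~ps.

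\section*{Discussion}

At the overlap fitted in Ref.~\cite{Phillips}, the two-cavity device is calculated to hold, across the full 1.2~meV range, the lifetime that was measured there on resonance. With ideal positioning, its longest lifetime in the window is about half the 67~ps measured in Ref.~\cite{Behrends}. These comparisons set calculations beside measurements and are not experimental records. The proven improvement is over every single-mode cavity with the same $g$, whether it is a photonic crystal, a bullseye or a micropillar. It therefore adds to any gain from a smaller mode volume or better positioning.

For static structures within the golden rule, the value $2\pi g^2/W$ is a form of Bode's resistance-integral theorem~\cite{Bode}, and flattening a response with a ladder filter is classical~\cite{Matthaei}. For a two-level system driven by a classical pulse, the analogue of Eq.~\eqref{eq:sum} is the nonlinear Plancherel relation of inverse scattering~\cite{Epstein,TaoThiele}, whose analyticity argument we adapt. To our knowledge, the new results are the lifetime limit for an arbitrary quantum environment, its sharpness in the presence of phonons, the two-cavity guarantee with its optimality, and Eq.~\eqref{eq:free}. They complement the limits of Refs.~\cite{Shim,Chao}, which constrain the available coupling through material and geometry. As $W\to0$, Eq.~\eqref{eq:free} tends to $8/(3\pi g)$. This is within 1\% of the known minimum $3\pi/(5\sqrt5\,g)$ for a static system at fixed detuning~\cite{Gislason}.

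Several limitations remain. The first three rows of Table~\ref{tab} omit phonon sidebands. In weak coupling these multiply the guaranteed rate by a factor no smaller than the zero-phonon weight. Theorem~\ref{th:chain} includes them exactly, but its error is small only when $W\gg\sigma$. The cavities must be tuned to each other to well within $W/2$, and we have not designed a hole pattern that does this while preserving $g$. Theorem~\ref{th:limit} does not restrict a device that is retuned using prior knowledge of $\Delta$, or one in which an optical pump adds photons. Finally, the model starts from an excited QD, so we make no claim about photon purity or indistinguishability.

\section*{Conclusion}

To leading order, the largest Purcell factor that can be maintained over a wide detuning window is $3\epsilon^2\omega/(8\pi VW)$. This is $\pi$ times the single-cavity optimum. Strong coupling, phonons and modulation cannot raise it, and static cavity chains approach it. Adding one low-$Q$ cavity to a low-loss cavity gives a factor of up to two, which offers a passive route to fast telecom sources that tolerate charge and temperature drift.

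\section*{Methods}

\subsection*{Proof of Theorem~\ref{th:limit}}

Purify the initial state to a unit vector $\psi=\Pi\psi$. Classical noise, including the random phase that represents Markovian dephasing, can be treated one realisation at a time. The bounds survive averaging because $-\ln$ is convex.

Let $U_0(t)$ be the unitary propagator of $H_0$. Let $U(t;z)$ be the propagator of Eq.~\eqref{eq:H} with $\Delta-i\gamma/2$ replaced by a complex number $z$. Fix $t$ and put
\[
A(z)=e^{izt}\langle U_0(t)\psi\,|\,U(t;z)\psi\rangle .
\]
The dynamics stay in the one-excitation sector, where $B(t)=gU_0^\dagger(t)Sa^\dagger U_0(t)$ has norm $g$. Since $U_0$ commutes with $\Pi$, the Dyson series is
\[
A(z)=1+\sum_{n\ge1}(-1)^n\!\!\int\limits_{t>t_1>\dots>t_{2n}>0}\!\!
e^{iz\sum_j(t_{2j-1}-t_{2j})}
\langle\psi|B^\dagger(t_1)B(t_2)\cdots B^\dagger(t_{2n-1})B(t_{2n})|\psi\rangle\,d^{2n}t .
\]
The sum in the exponent lies in $[0,t]$. Hence $A$ is entire, and it is bounded for $\im z\ge-\gamma/2$. For $z=iy$ with $y>0$, integrating over each $t_{2j}$ gives at most $1/y$, and the ordered odd times give $t^n/n!$. Therefore
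\[
|A(iy)-1|\le e^{g^2t/y}-1 .
\]

The function $b(\zeta)=A(\zeta-i\gamma/2)$ is bounded and analytic in the upper half-plane, so $\ln|b|$ is at most the Poisson integral of its boundary values~\cite{Garnett}. At the point $iy$ with $y$ large, this gives
\[
\int\frac{y^2}{\Delta^2+y^2}\ln|b(\Delta)|^2\,d\Delta
\ge2\pi y\ln|b(iy)|
\ge2\pi y\ln\!\big(2-e^{g^2t/(y-\gamma/2)}\big).
\]
Write $\ln=\ln_+-\ln_-$ with both parts non-negative. Letting $y\to\infty$, monotone convergence gives
\begin{equation}
\int\ln_-|b|^2\,d\Delta\le2\pi g^2t+\int\ln_+|b|^2\,d\Delta .
\label{eq:jensen}
\end{equation}
The Cauchy--Schwarz inequality gives $|b(\Delta)|^2\le e^{\gamma t}P(\Delta,t)$. For $\gamma=0$ the last term of Eq.~\eqref{eq:jensen} therefore vanishes, and Eq.~\eqref{eq:sum} follows. Its integrand is non-negative, so restricting it to the window and applying Jensen's inequality gives $\bar P\ge e^{-\Gamma_Wt}$.

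For $\gamma>0$, let $\Phi(z,t)=\|(1-\Pi)U(t;z)\psi\|^2$. For real $z$ we have $\Phi=1-P\le-\ln P$, so the integral of $\Phi$ over the real line is at most $2\pi g^2t$. In the lower half-plane $\Phi$ is subharmonic and at most 1, so it is bounded by its Poisson integral. Thus
\[
\int\Phi(\Delta-i\gamma/2,t)\,d\Delta\le2\pi g^2t .
\]
At $z=\Delta-i\gamma/2$ the norm obeys $\partial_t(P+\Phi)=-\gamma P$. Hence
\[
|b|^2\le e^{\gamma t}(P+\Phi)=1+\gamma\int_0^te^{\gamma r}\Phi(z,r)\,dr .
\]
Using $\ln(1+x)\le x$, the right-hand side of Eq.~\eqref{eq:jensen} is at most $2\pi g^2\vartheta(t)$, where
\[
\vartheta(t)=t+\gamma\int_0^tre^{\gamma r}\,dr .
\]
Since $-\ln(e^{\gamma t}P)\le\ln_-|b|^2$, Jensen's inequality on the window gives $\bar P\ge e^{-\gamma t-\Gamma_W\vartheta}$.

With $x=\gamma t$ we have $\gamma\vartheta\ge x+x^2/2$, and so
\[
\frac{d\vartheta}{dt}=e^x(e^{-x}+x)\le e^x(1+x^2/2)\le e^{\gamma\vartheta}.
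\]
Also $t\le\vartheta$. Changing variables gives $\bar\tau\ge\int_0^\infty e^{-(\Gamma_W+2\gamma)\vartheta}\,d\vartheta$. Together with $\sup\tau\ge\bar\tau$ and Eq.~\eqref{eq:g}, this proves Eq.~\eqref{eq:limit}. \qed

\subsection*{Proof of Theorem~\ref{th:two}}

Label the states with the excitation in the QD, the first cavity and the second cavity by 0, 1 and 2. Let $n_j=\int_0^\infty\rho_{jj}\,dt$, so that $\tau=n_0$. Let $x$, $y$ and $z$ be the time integrals of $\rho_{01}$, $\rho_{02}$ and $\rho_{12}$. These coherences decay at the respective rates
\[
d=\tfrac12(\gamma+\gamma^*+\kappa_1),\qquad
s=\tfrac12(\gamma+\gamma^*+\kappa_2),\qquad
k=\tfrac12(\kappa_1+\kappa_2).
\]
Put $v_1=n_0-n_1$, $v_2=n_1-n_2$, $f_1=2g\im x$ and $f_2=2J\im z$. Integrating the master equation over time gives
\begin{gather}
\begin{pmatrix}d+i\Delta&-iJ&0\\-iJ&s+i\Delta&ig\\0&ig&k\end{pmatrix}
\begin{pmatrix}x\\y\\z\end{pmatrix}
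=i\begin{pmatrix}gv_1\\0\\Jv_2\end{pmatrix},
\label{eq:coh}\\
1-f_1=\gamma n_0,\qquad f_1-f_2=\kappa_1n_1,\qquad f_2=\kappa_2n_2 .
\label{eq:bal}
\end{gather}

\paragraph{Part (a).} For $J=0$ these equations give the known result~\cite{Auffeves}
\begin{equation}
\frac1\tau=\gamma+\frac1{\tau_s},\qquad
\tau_s=\frac1{\kappa_1}+\frac{d^2+\Delta^2}{2g^2d}
\ge\frac{g^2+d^2+\Delta^2}{2g^2d}
\ge\frac{\sqrt{g^2+\Delta^2}}{g^2},
\label{eq:single}
\end{equation}
with $\Delta$ measured from the cavity. One end of the window has $|\Delta|\ge w$, which gives Eq.~\eqref{eq:tau1}.

\paragraph{Part (b).} Assume $\gamma,\kappa_1>0$. The remaining cases follow by taking limits, using Fatou's lemma. The matrix in Eq.~\eqref{eq:coh} is symmetric with positive definite Hermitian part. The same holds for its inverse, whose entrywise real part is therefore symmetric and positive definite. It follows that $v=Rf$ for a real, symmetric, positive definite $2\times2$ matrix $R$.

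As in Thomson's principle for resistor networks, consider
\[
E(f)=\frac{(1-f_1)^2}{\gamma}+\frac{(f_1-f_2)^2}{\kappa_1}+\frac{f_2^2}{\kappa_2}+f^{\mathsf T}Rf .
\]
By Eq.~\eqref{eq:bal}, the gradient of this convex function vanishes at the true $f$, and its value there is $n_0$. Thus $\tau=\min E$. Minimising only along $f_1=f_2$ gives
\[
\frac1\tau\ge\gamma+\frac1{\tau_c},\qquad \tau_c=\frac1{\kappa_2}+v_1+v_2,
\]
where $v$ now denotes the solution of Eq.~\eqref{eq:coh} with $f=(1,1)$.

For this solution $\im x=1/(2g)$ and $\im z=1/(2J)$. Write $y=p+iq$, $s'=s+g^2/k$ and $Y=\Delta^2+g^2-J^2$. The real part of the third row of Eq.~\eqref{eq:coh} gives $\re z=gq/k$. The second row and the real part of the first row then give
\[
J\re x=s'q+\Delta p,\qquad
sp=\frac{g^2-J^2}{2gJ}+\Delta q,\qquad
d\re x+Jq=\frac{\Delta}{2g}.
\]
Their solution is
\[
q=\frac{\Delta(1-\xi)}{2gJ},\qquad
p=\frac{Y-\Delta^2\xi}{2gJs},\qquad
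\xi=\frac{d\,(Y+ss')}{J^2s+d\,(ss'+\Delta^2)} .
\]
The imaginary parts of the first and third rows give
\begin{align*}
v_1+v_2&=\frac d{2g^2}+\frac k{2J^2}+\frac{Yp+\Delta s'q}{gJ}\\
&=\frac d{2g^2}+\frac k{2J^2}
+\frac{Y^2+\Delta^2s^2+\Delta^2sg^2/k-\Delta^2\xi\,(Y+ss')}{2g^2J^2s}.
\end{align*}
The product $\xi(Y+ss')$ is non-negative, so dropping it gives an upper bound. The stated design has $J=s=w$. For $|\Delta|\le w$,
\[
Y^2+\Delta^2w^2=w^4+g^4-(w^2-\Delta^2)(\Delta^2+2g^2)\le w^4+g^4 .
\]
Therefore
\[
\tau_c\le\frac{w+d}{2g^2}+\frac1{\kappa_2}+\frac1{2k}+\frac k{2w^2}+\frac{g^2}{2w^3}=\tau_2 .
\]

\paragraph{Part (c).} Choose units with $w=1$, and suppose that $\re Z>1$ at all three points $0,\pm1$. The function
\[
\frac1{Z(\Delta)}+i\Delta=iM_{11}+\frac{M_{12}M_{21}}{i(M_{22}-\Delta)}
\]
is a Schur complement of $iM-i\Delta|2\rangle\langle2|$. By passivity this matrix has non-negative Hermitian part for $\im\Delta>0$, so the function has non-negative real part there. Its reciprocal $u=Z/(1+i\Delta Z)$ is thus a rational function of degree at most one that maps the upper half-plane into the closed right half-plane.

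We have $u(0)=Z(0)$ and $u(\pm1)=\mp i+1/[Z(\pm1)\mp i]$. A number with real part greater than 1 has its reciprocal in the open disc of centre $1/2$ and radius $1/2$. Hence
\begin{equation}
\re u(\pm1)<1<\re u(0),\qquad \im u(-1)-\im u(1)>1 .
\label{eq:three}
\end{equation}
By the first relation $u$ is not constant, and the image of the real line is not a vertical line. The image is therefore a circle $c+re^{i\theta}$ with $r\le\re c$, and the upper half-plane maps to its interior. The points $u(0)$, $u(1)$, $u(-1)$ occur in anticlockwise order.

The arc on which $\re u<1$ corresponds to an interval of angles inside $(0,2\pi)$ and does not contain $u(0)$. The angles $\theta_\pm$ of $u(\pm1)$ thus satisfy $0<\theta_+<\theta_-<2\pi$. There are two cases.
\begin{itemize}
\item If $\re c\ge1$, both angles lie in $(\pi/2,3\pi/2)$, so $\sin\theta_-<\sin\theta_+$.
\item If $\re c<1$, then $r<1$. Also $\sin\theta_--\sin\theta_+\le1$, because $\sin\theta_+<0$ forces $\sin\theta_-<0$.
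\end{itemize}
Both cases contradict the second relation in Eq.~\eqref{eq:three}. \qed

\subsection*{Proof of Theorem~\ref{th:chain}}

\paragraph{Construction.} Let $\alpha$ attain the maximum in Eq.~\eqref{eq:G}. Put $\theta_j=(2j-1)\pi/(2N)$ and
\[
D(\Delta)=\prod_{j=1}^N\big[\Delta-w\cos(\theta_j+i\alpha)\big].
\]
All zeros of $D$ lie in the lower half-plane. By the Hermite--Biehler theorem, $D=p_N+i(\kappa/2)p_{N-1}$, where $\kappa=W\sinh\alpha/\sin(\pi/2N)$ and the monic real polynomials $p_N$, $p_{N-1}$ have real, strictly interlacing zeros. Any such pair belongs to a recurrence $p_n=(\Delta-\omega_n)p_{n-1}-J_{n-1}^2p_{n-2}$ with real $\omega_n$ and $J_n>0$~\cite{Wendroff}. Polynomial division supplies the coefficients.

Take the chain with frequencies $\omega_n$, couplings $J_n$ and decay rate $\kappa$ at the last site. Then $\det(\Delta-M)=D$, and
\[
\Gamma(\Delta)=g^2\kappa\,\big|\langle N|(\Delta-M)^{-1}|1\rangle\big|^2
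=\frac{g^2\kappa\prod_nJ_n^2}{|D(\Delta)|^2}
=\frac{\Gamma_0\cosh^2N\alpha}{\sinh^2N\alpha+T_N(\Delta/w)^2}
\]
for some constant $\Gamma_0$. Here $T_N$ is the Chebyshev polynomial, and the last step follows by comparing zeros. In the window $|T_N|\le1$, so $\Gamma\ge\Gamma_0$.

The poles of $1/[\sinh^2N\alpha+T_N(x)^2]$ in the upper half-plane are $x=\cos(\theta_j-i\alpha)$, with residues $\sin(\theta_j-i\alpha)/(iN\sinh2N\alpha)$. Summing them gives
\[
\int_{-\infty}^\infty\frac{dx}{\sinh^2N\alpha+T_N(x)^2}
=\frac{2\pi\cosh\alpha}{N\sin(\pi/2N)\sinh2N\alpha}.
\]
The normalisation $\int\Gamma\,d\Delta=2\pi g^2$ now yields $\Gamma_0=2G_Ng^2/W$, which is Eq.~\eqref{eq:chain}.

\paragraph{Exact dynamics.} Let $c(t)$ be the bath vector that accompanies the excited QD, so $P=\|c\|^2$. We work in the interaction picture of $H_b$ and in the frame rotating at $\Delta$. Eliminating the photon amplitudes gives
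\begin{equation}
\dot c(t)+\big[iX(t)+\tfrac\gamma2\big]c(t)+\int_0^tK(r)\,c(t-r)\,dr=0,
\qquad K(r)=g^2\langle1|e^{-i(M-\Delta)r}|1\rangle .
\label{eq:volterra}
\end{equation}
Note that $\int_0^\infty K\,dr=g^2Z(\Delta)$. Set $\Lambda=g^2Z+\gamma/2$, so that $2\re\Lambda=\gamma+\Gamma$. Define the trial vector
\[
\tilde c(t)=e^{-\Lambda t}e^{iH_bt}e^{-i(H_b+X)t}\chi\quad(t\ge0),
\qquad \tilde c(t)=0\quad(t<0).
\]
Its norm is $e^{-(\gamma+\Gamma)t/2}$. It solves Eq.~\eqref{eq:volterra} with the right-hand side replaced by
\[
\delta(t)=\int_0^\infty K(r)\,[\tilde c(t-r)-\tilde c(t)]\,dr .
\]
Including its jump at zero, $\tilde c$ has total variation at most $1+2(\sigma+|\Lambda|)/(\gamma+\Gamma)$. The integral $\int\|\tilde c(t-r)-\tilde c(t)\|\,dt$ is at most $r$ times this variation. Therefore
\[
\int_0^\infty\|\delta\|\,dt\le
\Big[1+\frac{2|\Lambda|}{\gamma+\Gamma}+\frac{2\sigma}{\gamma+\Gamma}\Big]
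\int_0^\infty r\,|K(r)|\,dr .
\]
The matrix $M/W$ depends only on $N$. Hence the last integral is a constant times $g^2/W^2$, and $W|Z|$ is bounded in the window. By Eq.~\eqref{eq:chain}, the second term in the bracket is bounded by a constant depending only on $N$, and the third by $\sigma W/(G_Ng^2)$. Thus $\int\|\delta\|\,dt\le\eta$ for a suitable $C_N$.

Complete $\tilde c$ with the photon amplitudes that it drives in the chain. Let $e(t)$ be the difference between this state and the exact state. It starts at zero and obeys the dissipative Schr\"odinger equation with source $\delta$, so
\[
\frac{d}{dt}\|e\|^2\le-\gamma\|\tilde c-c\|^2+2\|e\|\,\|\delta\| .
\]
This gives $\|e(t)\|\le\int_0^t\|\delta\|\,dr\le\eta$, which proves Eq.~\eqref{eq:eta}. Integrating the same inequality gives $\gamma\int_0^\infty\|\tilde c-c\|^2dt\le\eta^2$. The statement about $\tau$ follows from the triangle inequality in $L^2$. \qed

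\subsection*{Proof of Theorem~\ref{th:free}}

Define
\[
m(z)=\frac1W\int_{-w}^w\frac{d\Delta}{z-\Delta},\qquad
\varphi(z)=\frac1W\int_{-w}^w\frac{d\Delta}{|z-\Delta|^2},\qquad
\Omega=\{z:\im z>0,\ \varphi(z)<g^{-2}\}.
\]
We use the following result of Biane~\cite{Biane}. The map $z\mapsto z+g^2m(z)$ is conformal from $\Omega$ onto the upper half-plane and extends to a homeomorphism of their closures. Its inverse $h$ satisfies
\[
\nu-h(\nu)=g^2\int\frac{\varrho(\nu')\,d\nu'}{\nu-\nu'},
\]
where $\varrho$ is a probability density. It is the free convolution of the uniform law on $[-w,w]$ with the semicircle law of variance $g^2$.

Choose the continuum with $\Gamma(\nu)=2\pi g^2\varrho(\nu)$. Its self-energy is $\nu-h(\nu)$, so the excited-state amplitude has Fourier--Laplace transform $i/[h(\nu)-\Delta]$.

The boundary of $\Omega$ consists of an arc from $-z_0$ to $z_0$, on which $\varphi=g^{-2}$, and the real rays $|x|\ge z_0$, on which $\varphi=1/(x^2-w^2)$. The closure of $\Omega$ is at a positive distance from the window, and $h(\nu)\sim\nu$ at infinity. Plancherel's theorem therefore applies and gives
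\[
\bar\tau=\frac1{2\pi}\int\varphi(h(\nu))\,d\nu .
\]
The arc corresponds to $|\nu|\le z_0+g^2m(z_0)$, with $m(z_0)=L/w$. On the rays, $d\nu=(1-g^2\varphi)\,dx$. Hence
\[
\pi\bar\tau=\frac{z_0}{g^2}+\frac Lw+\int_{z_0}^\infty(\varphi-g^2\varphi^2)\,dx .
\]
The integrals $\int_{z_0}^\infty\varphi\,dx=L/w$ and $\int_{z_0}^\infty\varphi^2dx=z_0/(2w^2g^2)-L/(2w^3)$ give Eq.~\eqref{eq:free}.

Dropping the term in $\varphi^2$ and using $L\le w/g$ gives $\bar\tau\le(z_0+2g)/(\pi g^2)$. With $z_0\le w+g$ and Theorem~\ref{th:limit}, this proves Eq.~\eqref{eq:twosided}. The Cauchy--Schwarz inequality also gives $z_0+2g\le3\sqrt{g^2+w^2/3}$. For any single cavity the mean square detuning is at least $w^2/3$, so averaging the first inequality in Eq.~\eqref{eq:single} gives $\bar\tau\ge\sqrt{g^2+w^2/3}\,/g^2$. The continuum is therefore faster by a factor of at least $\pi/3$ for every $W$. \qed

\begin{thebibliography}{99}
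\bibitem{Phillips} Phillips, C. L. et al. Purcell-enhanced single photons at telecom wavelengths from a quantum dot in a photonic crystal cavity. \emph{Sci. Rep.} \textbf{14}, 4450 (2024); arXiv:2310.19701.
\bibitem{Behrends} Behrends, R. et al. Highly-indistinguishable single-photons at 1550 nm from a two-photon resonantly excited Purcell-enhanced quantum dot. arXiv:2602.06140 (2026).
\bibitem{Liu} Liu, F. et al. High Purcell factor generation of indistinguishable on-chip single photons. \emph{Nat. Nanotechnol.} \textbf{13}, 835 (2018).
\bibitem{Barnett} Barnett, S. M. \& Loudon, R. Sum rule for modified spontaneous emission rates. \emph{Phys. Rev. Lett.} \textbf{77}, 2444 (1996).
\bibitem{Shim} Shim, H., Fan, L., Johnson, S. G. \& Miller, O. D. Fundamental limits to near-field optical response over any bandwidth. \emph{Phys. Rev. X} \textbf{9}, 011043 (2019).
\bibitem{Chao} Chao, P. et al. Maximum electromagnetic local density of states via material structuring. arXiv:2209.08668 (2022).
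\bibitem{Bode} Bode, H. W. \emph{Network Analysis and Feedback Amplifier Design} (Van Nostrand, 1945); Fano, R. M. Theoretical limitations on the broadband matching of arbitrary impedances. \emph{J. Franklin Inst.} \textbf{249}, 57 (1950).
\bibitem{Shlivinski} Shlivinski, A. \& Hadad, Y. Beyond the Bode--Fano bound: wideband impedance matching for short pulses using temporal switching of transmission-line parameters. \emph{Phys. Rev. Lett.} \textbf{121}, 204301 (2018).
\bibitem{Roy} Roy-Choudhury, K. \& Hughes, S. Spontaneous emission from a quantum dot in a structured photonic reservoir: phonon-mediated breakdown of Fermi's golden rule. \emph{Optica} \textbf{2}, 434 (2015).
\bibitem{Gislason} Gislason, E. A., Sabelli, N. H. \& Wood, J. W. New form of the time-energy uncertainty relation. \emph{Phys. Rev. A} \textbf{31}, 2078 (1985).
\bibitem{Bozhevolnyi} Bozhevolnyi, S. I. \& Khurgin, J. B. Fundamental limitations in spontaneous emission rate of single-photon sources. \emph{Optica} \textbf{3}, 1418 (2016).
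\bibitem{Carminati} Carminati, R. \& Gurioli, M. Purcell effect with extended sources: the role of the cross density of states. arXiv:2107.13980 (2021).
\bibitem{Choi} Choi, H., Zhu, D., Yoon, Y. \& Englund, D. Cascaded cavities boost the indistinguishability of imperfect quantum emitters. \emph{Phys. Rev. Lett.} \textbf{122}, 183602 (2019).
\bibitem{Matthaei} Matthaei, G. L., Young, L. \& Jones, E. M. T. \emph{Microwave Filters, Impedance-Matching Networks, and Coupling Structures} (McGraw-Hill, 1964).
\bibitem{Epstein} Epstein, C. L. Minimum energy pulse synthesis via the inverse scattering transform. \emph{J. Magn. Reson.} \textbf{167}, 185 (2004).
\bibitem{TaoThiele} Tao, T. \& Thiele, C. Nonlinear Fourier analysis. arXiv:1201.5129 (2012).
\bibitem{Garnett} Garnett, J. B. \emph{Bounded Analytic Functions} (Academic Press, 1981).
\bibitem{Auffeves} Auff\`eves, A. et al. Controlling the dynamics of a coupled atom-cavity system by pure dephasing. \emph{Phys. Rev. B} \textbf{81}, 245419 (2010).
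\bibitem{Wendroff} Wendroff, B. On orthogonal polynomials. \emph{Proc. Amer. Math. Soc.} \textbf{12}, 554 (1961).
\bibitem{Biane} Biane, P. On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.} \textbf{46}, 705 (1997).
\end{thebibliography}

\end{document}
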